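\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\vph}{\varphi}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\Large\bf Analyticity theorems for relative types\\ beyond H\"older continuous weights}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}\noindent
Upperlevel sets for the types of a plurisubharmonic function relative to a continuous family of weights are known to be analytic if the family is exponentially H\"older continuous in the parameter and solves the homogeneous Monge--Amp\`ere equation in all the variables. We replace the equation by constancy of the residual mass. We then prove analyticity with no continuity assumption if the weights are inf-analytic for a non-pluripolar set of parameters, and for arbitrary weights under a H\"older type bound along a sequence of scales. For translates of a weight in $\C^2$, a finite \L ojasiewicz exponent suffices. We also show that analyticity fails for general maximal weights, even for translates of a continuous one, and find all moduli of continuity that guarantee it.
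\end{abstract}

\section{Introduction}

Let $F_y$ be a holomorphic family of mappings with an isolated zero, and let $f$ be a holomorphic function. If the multiplicity of $F_y$ is constant, then the parameters $y$ for which $|f|=O(|F_y|)$ near the zero form an analytic set. This is a form of Teissier's principle of specialization of integral dependence \cite{T}. If the multiplicity jumps, the set need not even be closed.

In pluripotential theory, the model for such statements is Siu's theorem on upperlevel sets of Lelong numbers \cite{Siu}. It was extended by Kiselman to directional numbers (see \cite{K94}) and by Demailly to Lelong numbers with respect to exponentially H\"older continuous weights \cite{D87}. Rashkovskii \cite{R06} introduced the type $\sigma(u,\vph)=\liminf u/\vph$ of a plurisubharmonic function $u$ relative to a maximal weight $\vph$. Given a family of weights $\vph_y(x)=\vph(x,y)$ with pole at $y$, he proved analyticity of the sets
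$$S_c(u,\vph)=\{y:\ \sigma(u,\vph_y)\ge c\},\qquad c>0,$$
see \cite[Theorem 7.1]{R06}. In \cite[Theorem 1]{R09} he allowed an arbitrary parameter manifold and finitely many poles; an application to Zhou numbers is given in \cite{BGMY}. Both theorems assume that $\vph$ is continuous and plurisubharmonic, that $(dd^c\vph)^n=0$ off the poles, and that $e^\vph$ is H\"older continuous in $y$.

Our main result, Theorem~\ref{th:main}, drops the first assumption and weakens the second to constancy of the residual Monge--Amp\`ere mass of $\vph_y$. This constancy holds, in particular, if each $\vph_y$ is maximal. The third assumption can be dropped as well, provided the singularity of $\vph_y$ is inf-analytic for a non-pluripolar set of $y$. For arbitrary singularities, it can be replaced by a one-sided bound along a sequence of scales.

One would most like to have analyticity for all maximal weights, at least for the translates $\vph(x-\zeta)$ of a single weight, as in Siu's theorem. We prove it in $\C^2$ for every weight with finite \L ojasiewicz exponent (Theorem~\ref{th:two}). By the representation theorem of \cite{R06}, this covers all the tropically additive functionals considered there that do not vanish on $\log|x|$. The general statement turns out to be false. It fails in $\C^n$, $n\ge3$, for continuous weights with finite \L ojasiewicz exponent (Theorem~\ref{th:ex1}), and in $\C^2$ for continuous weights with infinite exponent (Theorem~\ref{th:ex2}). Moreover, a modulus of continuity $\omega$ in the parameter guarantees analyticity if and only if $\limsup_{s\to0}\log\omega(s)/\log s>0$ (Corollary~\ref{cor:mod}).

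As in \cite{D87}, \cite{K94} and \cite{R06}, we use Kiselman's minimum principle. We apply it to the Monge--Amp\`ere energy, which is plurisubharmonic in the parameter with no equation imposed on $\vph$. One-sided H\"older conditions were used earlier for fibrewise Lelong numbers; see \cite{Wa} and \cite{He}, where non-analytic upperlevel sets for those numbers can also be found. Our counterexamples build on C.~Li's weights associated with Cantor sets \cite{Li}, and on iterated small perturbations of polynomials, as in Wermer's example \cite{We} and in the counterexample of L.~Li and Xia to the zero mass conjecture \cite{LX}.

Section~\ref{sec:pre} collects the background. Section~\ref{sec:mass} deals with residual masses in families, and Section~\ref{sec:main} with the analyticity theorem. Translates in $\C^2$ are treated in Section~\ref{sec:two}, and the counterexamples in Section~\ref{sec:ex}.

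\section{Preliminaries}\label{sec:pre}

\subsection{Weights}

We write psh for plurisubharmonic and normalize $d^c$ by $(dd^c\log|x|)^n=\delta_0$. A psh function $\vph$ is called continuous if $e^\vph$ is. The Lelong number of $u$ at $p$ is $\nu_u(p)$.

A {\it weight} at $p$ is a psh germ $\vph$ that is locally bounded outside $p$. Its {\it residual mass} is $\tau(\vph)=\tau(\vph,p)=(dd^c\vph)^n(\{p\})$. By Demailly's comparison theorem \cite{D93}, $\vph\le\psi+O(1)$ implies $\tau(\vph)\ge\tau(\psi)$, and likewise for mixed masses.

A weight is {\it maximal} if $\vph(p)=-\infty$ and $(dd^c\vph)^n=0$ outside $p$; then $\tau(\vph)>0$. It has {\it finite \L ojasiewicz exponent} if $\vph\ge N\log|x-p|+O(1)$ for some $N$; then $\tau(\vph)\le N^{n-1}\nu_\vph(p)$.

\subsection{Green functions and relative types}

Fix a ball $D$ centered at $p$. The {\it Green function} $G_\vph$ of a weight $\vph$ is the regularized upper envelope of all negative psh functions $v$ in $D$ with $v\le\vph+O(1)$ near $p$. We need the following facts from \cite[Sections 3--6]{R06}; see also \cite[Section 2]{R13}.
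\begin{enumerate}
\item[(G1)] $G_\vph$ is locally bounded on $D\setminus\{p\}$, tends to $0$ on $\partial D$, and satisfies $(dd^cG_\vph)^n=\tau(\vph)\delta_p$ and $\vph\le G_\vph+O(1)$ near $p$.
\item[(G2)] If $\vph$ is maximal, then $G_\vph=\vph+O(1)$ near $p$. If it is also continuous, then so is $G_\vph$ \cite{Za}.
\item[(G3)] If $G_\vph\le G_\psi$ and $\tau(\vph)=\tau(\psi)>0$, then $G_\vph=G_\psi$.
\item[(G4)] For a maximal weight $\vph$, the type $\sigma(u,\vph)=\liminf_{x\to p}u(x)/\vph(x)$ is at least $c$ if and only if $u\le c\vph+O(1)$ near $p$.
\end{enumerate}
For an arbitrary weight we put $\sigma(u,\vph)=\sigma(u,G_\vph)$ if $\tau(\vph)>0$, and $\sigma(u,\vph)=\infty$ otherwise. This agrees with (G4) for maximal weights and does not depend on $D$. Note that $\vph\le\psi+O(1)$ implies $\sigma(u,\vph)\le\sigma(u,\psi)$.

The following reformulation of (G3) is an analogue of Rees' multiplicity criterion for integral dependence.

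\begin{lemma}\label{lem:rees}
Let $\vph$ be a weight, $c>0$, and $v=\max\{u/c,\vph\}$. Then $\tau(v)\le\tau(\vph)$, with equality if and only if $\sigma(u,\vph)\ge c$.
\end{lemma}

\begin{proof}
The inequality follows from $v\ge\vph$, so we may assume $\tau(\vph)>0$. If $\sigma(u,\vph)\ge c$, then $v\le G_\vph+O(1)$ and $\tau(v)\ge\tau(G_\vph)=\tau(\vph)$. If the masses are equal, then $G_v=G_\vph$ by (G3), and $u/c\le v\le G_\vph+O(1)$.
\end{proof}

\subsection{Demailly's approximations}

For $\vph$ psh on a bounded pseudoconvex domain, let $\D_k\vph=\frac1{2k}\log\sum_l|f_l|^2$, where $(f_l)$ is an orthonormal basis of the holomorphic functions in $L^2(e^{-2k\vph})$. Then $\D_k\vph\ge\vph-C/k$, where $C$ depends only on the domain. On a relatively compact subset, finitely many $f_l$ give $\D_k\vph$ up to a bounded term, and the singularity of $\D_k\vph$ at a point depends only on the germ of $\vph$; see \cite{D92}. By Berndtsson's theorem \cite[Theorem 1.1]{Be}, if $\vph(x,y)$ is psh on a product of balls, then so is $(x,y)\mapsto(\D_k\vph_y)(x)$.

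We call a weight {\it inf-analytic} if $\tau(\D_k\vph)\to\tau(\vph)$. For maximal weights, this means that $G_\vph$ is a decreasing limit of Green functions with analytic singularities \cite[Theorem B]{R13}. The class contains the analytic, the exponentially H\"older continuous and the multicircular maximal weights \cite{R13}, but not all maximal weights \cite{Li}.

\subsection{Monge--Amp\`ere energy}

Fix $A>0$ and put $h=\frac A2\log(1+|x|^2)$. For a psh function $w$ on $\C^n$ with $w-h$ bounded, set
$$\E(w)=\sum_{j=0}^n\int(w-h)\,(dd^cw)^j\wedge(dd^ch)^{n-j}.$$
This functional is increasing, is continuous along decreasing sequences within the class, and satisfies
\begin{equation}\label{eq:cocycle}
\E(w)-\E(w')=\sum_{j=0}^n\int(w-w')\,(dd^cw)^j\wedge(dd^cw')^{n-j}.
\end{equation}
In particular, $\E(w+C)=\E(w)+(n+1)A^nC$; see \cite{BB}, \cite{BBGZ}.

Suppose $w(x,\eta)$ is psh, locally bounded, and equal to $A\log|2x|$ for $|x|\ge1/2$. Then $\E(w(\cdot,\eta))$ is psh in $\eta$. Indeed, for the regularizations $w^\epsilon$ of $w$ by convolution, $dd^c_\eta\,\E(w^\epsilon(\cdot,\eta))$ is the fibre integral of $(dd^cw^\epsilon)^{n+1}\ge0$ \cite[Section 6]{BBGZ}, and these energies decrease to $\E(w(\cdot,\eta))$.

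\section{Residual masses in families}\label{sec:mass}

In this section, $\B$ is the unit ball of $\C^n$ and $V$ is a ball in the parameter space. We fix a closed subset $Z$ of $\B\times V$ that lies in $\{|x|<1/4\}\times V$ and has finite fibres $Z_y$, $y\in V$. Given $v\in PSH(\B\times V)$, locally bounded outside $Z$, we write $v_y=v(\cdot,y)$ and
$$\tau_v(y)=\sum_{p\in Z_y}\tau(v_y,p).$$

Take a ball $V'\Subset V$. After subtracting a constant, we have $v<0$ for $|x|\le3/4$ and $v\ge-C_0$ for $1/4\le|x|\le3/4$, whenever $y\in V'$. Choose $A$ with $A\log(2/3)<-C_0$. Then
$$\tilde v=\begin{cases}v,&|x|\le1/3,\\ \max\{v,A\log|2x|\},&1/3\le|x|\le1/2,\\ A\log|2x|,&|x|\ge1/2,\end{cases}$$
is psh on $\C^n\times V'$. Put
$$E(y,r)=\E(\max\{\tilde v_y,r\}),\qquad r<0.$$
The function $E(y,\operatorname{Re}\xi)$ is finite and psh in $(y,\xi)$.

\begin{lemma}\label{lem:slope}
For $y\in V'$ and $r'<r<0$,
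\begin{equation}\label{eq:slope}
\tau_v(y)\le\frac{E(y,r)-E(y,r')}{r-r'}\le\tau_v(y)+\int_{\{\tilde v_y<r\}\setminus Z_y}(dd^c\tilde v_y)^n.
\end{equation}
In particular, $E(y,r)/r\to\tau_v(y)$ as $r\to-\infty$.
\end{lemma}

\begin{proof}
Let $w=\max\{\tilde v_y,r\}$, $w'=\max\{\tilde v_y,r'\}$ and $\mu=(dd^cw')^n$. The difference $w-w'$ vanishes outside the open set $\{\tilde v_y<r\}$, on which $w$ is constant. So only the term $j=0$ survives in (\ref{eq:cocycle}), and the quotient in (\ref{eq:slope}) lies between $\mu(\{\tilde v_y\le r'\})$ and $\mu(\{\tilde v_y<r\})$.

The measures $\mu$ and $(dd^c\tilde v_y)^n$ both have total mass $A^n$. They agree on $\{\tilde v_y>r'\}\setminus Z_y$ by plurifine locality, and $\mu$ has no atoms. Passing to complements, we get
$$\mu(T)=\tau_v(y)+(dd^c\tilde v_y)^n(T\setminus Z_y)$$
for every Borel set $T\supset\{\tilde v_y\le r'\}$. This gives (\ref{eq:slope}). The integral there tends to $0$ as $r\to-\infty$, because $\tilde v_y$ is finite outside $Z_y$.
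\end{proof}

We will use the following weak form of exponential H\"older continuity.
\begin{enumerate}
\item[(H)] There are $\beta,C>0$ such that for every $y$ one can find arbitrarily small $s>0$ with
$$v(x,y')\le\max\{v(x,y),\beta\log s\}+C\quad\text{for all }|x|\le3/4,\ |y'-y|\le s.$$
\end{enumerate}
It does not require $v$ to be continuous, and it is inherited by $\max\{u(x),v(x,y)\}$ for any psh function $u$.

\begin{theorem}\label{th:mass}
Let $v$ be as above.
\begin{enumerate}
\item[(i)] $\tau_v=\inf_V\tau_v$ outside a pluripolar subset of $V$.
\item[(ii)] If $(dd^cv_y)^n=0$ on $\B\setminus Z_y$ for each $y$, then $\tau_v$ is constant.
\item[(iii)] If $v$ satisfies {\rm (H)} over each ball $V'\Subset V$, then the sets $\{\tau_v\ge c\}$ are analytic.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to work over $V'\Subset V$. By Kiselman's minimum principle \cite{K78}, the function
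$$U_a(y)=\inf_{r<-1}\,(E(y,r)-ar),\qquad a>0,$$
is psh or identically $-\infty$. By Lemma~\ref{lem:slope}, $U_a(y)=-\infty$ if $\tau_v(y)>a$, and $U_a(y)>-\infty$ if $\tau_v(y)<a$. Hence $\{\tau_v>a\}$ is pluripolar for each $a>\inf\tau_v$, which proves (i).

In case (ii), the integral in (\ref{eq:slope}) vanishes for $r<-C_0$. Thus
$$E(y,r)-E(y,r')=\tau_v(y)(r-r'),\qquad r'<r<-C_0.$$
By (i), the psh functions $E(\cdot,r)$ and $E(\cdot,r')+(r-r')\inf\tau_v$ agree almost everywhere. So they agree everywhere, and $\tau_v$ is constant.

To prove (iii), fix $y$, take a small $s$ as in (H), and put $r=\beta\log s$. For $|y'-y|\le s$ we have $\max\{\tilde v_{y'},r\}\le\max\{\tilde v_y,r\}+C$ on $\C^n$. Together with (\ref{eq:slope}), this gives
$$U_a(y')\le E(y,r)-ar+(n+1)A^nC\le(\tau_v(y)-a)\,\beta\log s+C',$$
where $C'$ does not depend on $s$ or $y'$. The Lelong number of $U_a$ at $y$ is the limit of $\sup_{|y'-y|\le s}U_a(y')/\log s$, so it is at least $(\tau_v(y)-a)\beta$. On the other hand, it is zero if $\tau_v(y)<a$. Therefore, for $c>0$,
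$$\{\tau_v\ge c\}=\bigcap_{0<a<c}\{y:\ \nu_{U_a}(y)\ge(c-a)\beta\},$$
where $\nu_{U_a}=\infty$ if $U_a\equiv-\infty$. This set is analytic by Siu's theorem.
\end{proof}

For continuous functions $v$ that are exponentially H\"older in $y$, assertion (iii) is contained in \cite{D87}. We will need it for discontinuous ones.

\section{Analyticity theorem}\label{sec:main}

Let $X$ be a complex manifold of dimension $n$ and $Y$ a connected complex manifold. Let $Z\subset X\times Y$ be a closed set whose projection to $Y$ is proper, with finite fibres $Z_y$. A {\it family of weights} is a psh function $\vph$ on a neighbourhood $W$ of $Z$ that is locally bounded on $W\setminus Z$. It is a {\it family of maximal weights} if, for each $y$, the function $\vph_y=\vph(\cdot,y)$ satisfies $(dd^c\vph_y)^n=0$ on its domain outside $Z_y$.

We denote by $\tau(\vph_y)$ the sum of the residual masses at the points of $Z_y$, and by $\sigma(u,\vph_y)$ the least of the types at these points. We call $\vph_y$ inf-analytic if all its germs at $Z_y$ are. The family satisfies (H) if it does so in suitable coordinates near each point of $Z$.

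\begin{theorem}\label{th:main}
Let $\vph$ be a family of weights such that $\tau(\vph_y)$ does not depend on $y$; this holds for every family of maximal weights. Let $u\in PSH(X)$ and $c>0$. Then the set
$$S_c(u,\vph)=\{y\in Y:\ \sigma(u,\vph_y)\ge c\}$$
is either all of $Y$ or locally pluripolar. It is analytic in each of the following cases:
\begin{enumerate}
\item[(a)] the set of $y$ for which $\vph_y$ is inf-analytic is not locally pluripolar;
\item[(b)] $\vph$ satisfies {\rm (H)}.
\end{enumerate}
In case {\rm (a)}, all the weights $\vph_y$ are inf-analytic.
\end{theorem}

\begin{proof}
Fix $y_0\in Y$ and choose small disjoint coordinate balls $\B_i$ centered at the points of $Z_{y_0}$. By properness, there is a ball $V\ni y_0$ such that $Z\cap(X\times V)$ lies in the union of the sets $\frac14\B_i\times V$, and each $\B_i\times V\Subset W$. So Section~\ref{sec:mass} applies on each $\B_i\times V$.

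For a family of maximal weights, Theorem~\ref{th:mass}(ii) shows that $\tau(\vph_y)$ is locally constant, hence constant. In general, the mass of $\vph_y$ in each $\B_i$ equals its infimum for almost all $y\in V$. Since the sum of these masses is constant, each of them is constant.

The set $S_c(u,\vph)\cap V$ is the intersection of the corresponding sets for the balls $\B_i$. We therefore consider one ball $\B$, with the constant mass $\tau$ and the corresponding set $S\subset V$. Put $v=\max\{u/c,\vph\}$. By Lemma~\ref{lem:rees},
\begin{equation}\label{eq:S}
\tau_v\le\tau,\qquad S=\{y\in V:\ \tau_v(y)\ge\tau\}.
\end{equation}
If $S$ is not pluripolar, then $\inf\tau_v=\tau$ by Theorem~\ref{th:mass}(i), so $S=V$. As $Y$ is connected, the first assertion follows. In case (b), the function $v$ satisfies (H), and $S$ is analytic by Theorem~\ref{th:mass}(iii).

We turn to (a). The function $\psi_k(x,y)=(\D_k\vph_y)(x)$ is psh on $\B\times V$ and $\psi_k\ge\vph-C/k$. Hence Section~\ref{sec:mass} applies to it, and
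$$\mu_k:=\inf_V\tau_{\psi_k}\le\tau_{\psi_k}(y)\le\tau.$$
Outside a pluripolar set, $\tau_{\psi_k}(y)=\mu_k$ for all $k$. So if $\vph_y$ is inf-analytic for a non-pluripolar set of $y\in V$, then
\begin{equation}\label{eq:mu}
\mu_k\to\tau,
\end{equation}
and consequently $\vph_y$ is inf-analytic for all $y\in V$. By connectedness, (a) implies that all $\vph_y$, $y\in Y$, are inf-analytic. In particular, (\ref{eq:mu}) holds for each choice of $V$ and $\B$.

Now let $\Phi_k=\frac1{2k}\log\sum|f_l|^2\ge\vph-C/k$ be Demailly's approximation of $\vph$ on $\B\times V$. Since $e^{2k\Phi_k}$ is locally Lipschitz, $\Phi_k$ satisfies (H) over each $V'\Subset V$, with $\beta=1/(2k)$. By Fubini's theorem, for almost all $y$ every $f_l(\cdot,y)$ belongs to $L^2(\B,e^{-2k\vph_y})$. Locally, finitely many $f_l$ determine $\Phi_k$ up to a bounded term. So for such $y$ we have $\Phi_k(\cdot,y)\le\psi_k(\cdot,y)+O(1)$ near $Z_y$, and thus $\tau_{\Phi_k}(y)\ge\mu_k$. By Theorem~\ref{th:mass}(i),
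\begin{equation}\label{eq:Phi}
\tau_{\Phi_k}(y)\ge\mu_k\quad\text{for all }y\in V.
\end{equation}

Put $v_k=\max\{u/c,\Phi_k\}$. We claim that
\begin{equation}\label{eq:cap}
S=\bigcap_k\,\{y\in V:\ \tau_{v_k}(y)\ge\mu_k\}.
\end{equation}
If $y\in S$, then $\sigma(u,\Phi_k(\cdot,y))\ge\sigma(u,\vph_y)\ge c$. By Lemma~\ref{lem:rees} and (\ref{eq:Phi}), $\tau_{v_k}(y)=\tau_{\Phi_k}(y)\ge\mu_k$. Conversely, let $y$ belong to the intersection. Then $\tau_v(y)\ge\tau_{v_k}(y)\ge\mu_k$ for all $k$, and $y\in S$ by (\ref{eq:mu}) and (\ref{eq:S}).

Each $v_k$ satisfies (H) over each $V'\Subset V$. Hence all the sets in (\ref{eq:cap}) are analytic, and so is $S$.
\end{proof}

\begin{examples}
(1) The families in \cite[Theorem 7.1]{R06} and \cite[Theorem 1]{R09} are families of maximal weights satisfying (H). Both theorems are thus contained in case (b).

(2) Constancy of the mass cannot be omitted, as in \cite[Remark 7.2]{R06}. For $\vph=\max\{\log|yx_1|,2\log|x_1|,\log|x_2|\}$ we have $S_1(\log|x_1|,\vph)=\C\setminus\{0\}$.

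(3) Case (a) is not covered by (b). For small $x\in\C^2$ and $y\in\C$, let
$$\vph(x,y)=\max\Big\{\sum_{j\ge1}2^{-j}\log|x_1-(y+1/j)x_2|,\ 2\log|x_2|\Big\}.$$
Truncating the series gives maximal weights with analytic singularities that decrease to $\vph_y$. So each $\vph_y$ is maximal and inf-analytic. Given $\beta>0$, fix $j$ with $2^{-j}<\beta/2$ and take $|x_2|=s^{\beta/2}$, $x_1=(y+1/j)x_2$. Then $\vph(x,y)=\beta\log s$, while
$$\vph(x,y+is)\ge(\beta/2+2^{-j})\log s+O(1).$$
Thus (H) fails at every $y$.
\end{examples}

\section{Translates in dimension two}\label{sec:two}

Given a maximal weight $\vph$ at $0$, its translates $\vph(x-\zeta)$ form a family of maximal weights. For $u$ psh on a domain $\Omega\subset\C^n$, we keep the notation $S_c(u,\vph)$ for the corresponding subset of $\Omega$. The weights in the next theorem need not be continuous or inf-analytic.

\begin{theorem}\label{th:two}
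Let $\vph$ be a maximal weight at $0\in\C^2$ with finite \L ojasiewicz exponent. Then $S_c(u,\vph)$ is analytic for every $u\in PSH(\Omega)$ and $c>0$.
\end{theorem}

\begin{proof}
We may assume $c=1$ and $u\not\equiv-\infty$. Write $S=S_1(u,\vph)$, and let $\vph\ge N\log|x|+O(1)$. Since $\nu_\vph(0)>0$, the set $S$ lies in the proper analytic set $\{\nu_u\ge\nu_\vph(0)\}$. It suffices to show that each irreducible curve $\Gamma$ in this set either lies in $S$ or meets $S$ in a closed discrete set.

Let $\gamma:\tilde\Gamma\to\Gamma$ be the normalization, and suppose that distinct points $s_j\in\gamma^{-1}(S)$ converge to $s_0$. We will show that $\gamma^{-1}(S)$ contains a disc around $s_0$. The accumulation points of $\gamma^{-1}(S)$ then form an open and closed subset of the connected curve $\tilde\Gamma$, which proves the theorem.

Let $a>0$ be the generic Lelong number of $u$ on $\Gamma$. By Siu's decomposition, near $\gamma(s_0)$ we have $u=a\log|f|+v$, where $f$ is a reduced equation of $\Gamma$ and $v<0$ is psh. Moreover, each set $\{\nu_v\ge\epsilon\}\cap\Gamma$, $\epsilon>0$, is closed and discrete. Hence
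$$\epsilon_j:=\nu_v(\gamma(s_j))\to0.$$

For $s$ in a small disc $\Delta$ around $s_0$, put $f_s=f(\cdot+\gamma(s))\in\mathcal O_0$. Fix an integer $q\ge N/a$. Let $L$ be the span of the classes of all $f_s$, $s\in\Delta$, in $\mathcal O_0/\mathfrak m^q$, and let $d=\dim L$. These classes depend holomorphically on $s$. By the identity theorem, for each $J$ there are indices $j_1,\dots,j_d\ge J$ such that the classes of $f_{s_{j_1}},\dots,f_{s_{j_d}}$ span $L$. So for any fixed $s\in\Delta$,
\begin{equation}\label{eq:span}
|f_s|\le C\max\{|f_{s_{j_1}}|,\dots,|f_{s_{j_d}}|,|x|^q\}\quad\text{near }0.
\end{equation}

Put
$$w=\max\Big\{\sum_{i=1}^dv(\cdot+\gamma(s_{j_i})),\ N\log|x|\Big\},\qquad\psi=\max\{a\log|f_s|,\vph\}.$$
Since $\gamma(s_{j_i})\in S$, we have $a\log|f_{s_{j_i}}|+v(\cdot+\gamma(s_{j_i}))\le\vph+O(1)$ for each $i$. Together with (\ref{eq:span}) and $v<0$, this gives $\psi+w\le\vph+O(1)$. Both $\psi$ and $w$ dominate $N\log|x|+O(1)$, so the comparison theorem yields
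\begin{align*}
\tau(\vph)\le\tau(\psi+w)&=\tau(\psi)+2\,(dd^c\psi\wedge dd^cw)(\{0\})+\tau(w)\\
&\le\tau(\psi)+3N\nu_w(0)\le\tau(\psi)+3Nd\,\sup_{j\ge J}\epsilon_j.
\end{align*}
Letting $J\to\infty$, we obtain $\tau(\psi)\ge\tau(\vph)$. By Lemma~\ref{lem:rees}, $a\log|f_s|\le\vph+O(1)$. As $u(\cdot+\gamma(s))\le a\log|f_s|$, we conclude that $\gamma(s)\in S$.
\end{proof}

Consider a finite functional $\sigma\ge0$ on psh germs at $0$ that is positively homogeneous, upper semicontinuous, and tropically additive ($\sigma(\max\{u,v\})=\min\{\sigma(u),\sigma(v)\}$). Assume also that $u\le v+O(1)$ implies $\sigma(u)\ge\sigma(v)$, and that $\sigma(\log|x|)>0$. By \cite[Theorem 4.3]{R06}, $\sigma$ is the type relative to a maximal weight with finite \L ojasiewicz exponent. We thus get

\begin{corollary}
For every such functional in $\C^2$ and every $u\in PSH(\Omega)$, the sets $\{\zeta:\ \sigma(u(\cdot+\zeta))\ge c\}$ are analytic.
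\end{corollary}

\section{Non-analytic upperlevel sets}\label{sec:ex}

\subsection{Almost invariant averages}

Both examples use averages over finite sets that are almost invariant under many translations, in the manner of F\o lner sets. Put
$$L_j=4^j,\qquad N_k=L_1\cdots L_k,\qquad M_k=\prod_{j\le k}(1+1/L_j)\nearrow M<2.$$
We will choose numbers $t_j>0$ such that $\delta_j:=L_jt_j$ satisfy $\delta_1\le1/2$ and $\delta_{j+1}\le t_j/4$. Denote by $F_k$, $F'_k$ and $K_k$ the sets of the sums $\sum_{j\le k}i_jt_j$ with integers
$$0\le i_j<L_j,\qquad 0\le i_j\le L_j,\qquad 0\le i_j\le1,$$
respectively; for $k=0$ they equal $\{0\}$. Different choices of the $i_j$ give different sums, all in $[0,1]$. So $\#F_k=N_k$ and $\#F_k'=M_kN_k$, and the closure $K$ of $\bigcup K_k$ is a Cantor set. Write
$$\langle g\rangle_k=\frac1{N_k}\sum_{b\in F_k}g(b),\qquad\langle g\rangle'_k=\frac1{N_k}\sum_{b\in F'_k}g(b).$$
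Since $F_k+K_k\subset F'_k$ and $M_k<2$, any function $g\le C$ on $F_k'$, with $C\ge0$, satisfies
\begin{equation}\label{eq:folner}
\langle g\rangle'_k\le\langle g(\cdot+\lambda)\rangle_k+C,\qquad\lambda\in K_k.
\end{equation}

\subsection{Weights with finite \L ojasiewicz exponent}

Let $\omega$ be a positive increasing function on $(0,\infty)$ with $\omega(0+)=0$.

\begin{theorem}\label{th:ex1}
Let $n\ge3$ and $\log\omega(s)/\log s\to0$ as $s\to0$. There exist $u,\vph\in PSH(\C^n)$ such that
\begin{enumerate}
\item[(i)] $\vph$ is exhaustive, $\vph^{-1}(-\infty)=\{0\}$, and $\vph\ge2\log|x|+O(1)$ near $0$;
\item[(ii)] $(dd^c\vph)^n=0$ outside $0$, and $(dd^c_{x,\zeta}\,\vph(x-\zeta))^n=0$ for $x\ne\zeta$;
\item[(iii)] $e^\vph$ has modulus of continuity $O(\omega)$ on each compact set;
\item[(iv)] $S_1(u,\vph)$ meets a complex line in an uncountable subset of a real segment, and so is not analytic.
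\end{enumerate}
\end{theorem}

Thus $\vph(x-\zeta)$ satisfies all the hypotheses of \cite[Theorem 7.1]{R06} except H\"older continuity.

\begin{proof}
Choose the $t_k$ successively, so small that
\begin{equation}\label{eq:choice}
\delta_{k+1}^{1/(2N_{k+1})}\le\tfrac12\,\delta_k^{1/N_k},\qquad s^{1/N_{k+1}}\le\omega(s)\ \text{ for }0<s\le\delta_k.
\end{equation}
Let $g_x(b)=\log|x_1-(b-x_3)x_2|$, and put $\psi_k(x)=\langle g_x\rangle_k$ and $u_k(x)=\langle g_x\rangle'_k$.

If $|a_i|,|a_i'|\le A$ and $|a_i-a_i'|\le As$ for $1\le i\le N$, then
$$\Big|\prod|a_i|^{1/N}-\prod|a_i'|^{1/N}\Big|\le(NA^Ns)^{1/N}\le2As^{1/N}.$$
Hence on a compact set, with $C$ independent of $k$,
$$|e^{\psi_k(x)}-e^{\psi_k(x')}|\le C|x-x'|^{1/N_k},\qquad|e^{\psi_k}-e^{\psi_{k-1}}|\le C\delta_k^{1/N_k},$$
and $|e^{u_k/M_k}-e^{u_{k-1}/M_{k-1}}|\le C\delta_k^{1/(2N_k)}$. For the last two bounds, repeat each factor of stage $k-1$ either $L_k$ or $L_k+1$ times.

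By (\ref{eq:choice}), $e^{\psi_k}\to e^\psi$ and $e^{u_k/M_k}\to e^{u/M}$ locally uniformly, where $\psi$ and $u$ are continuous psh functions. Near a point where $\psi$ is finite, the $\psi_k$ are pluriharmonic for large $k$, and hence so is $\psi$. If $\delta_{k+1}<s=|x-x'|\le\delta_k$, then
$$|e^{\psi(x)}-e^{\psi(x')}|\le Cs^{1/N_k}+4C\delta_{k+1}^{1/N_{k+1}}\le5C\omega(s).$$
Therefore
$$\vph=\max\{\psi,\ 2\log|x_2|,\ \log|x_3|,\dots,\log|x_n|\}$$
satisfies (iii). Property (i) follows from $\psi(x_1,0,x_3)=\log|x_1|$ and $e^\psi\ge|x_1|-(1+|x_3|)|x_2|$. Near any point other than $0$, the function $\vph$ is the maximum of at most $n$ pluriharmonic functions, which gives (ii).

Let $\zeta_\lambda=(0,0,\lambda,0,\dots,0)$. By (\ref{eq:folner}), $u_k\le\psi_k(\cdot-\zeta_\lambda)+C$ on any compact set, uniformly in $k$ and $\lambda\in K_k$. In the limit, $u\le\vph(\cdot-\zeta_\lambda)+C$ for all $\lambda\in K$, so $\zeta_\lambda\in S_1(u,\vph)$.

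Now let $\lambda\in\C\setminus[0,1]$ and $x=\zeta_\lambda+(0,x_2,0,\dots,0)$. Since $0\in F_k$, we have $\psi(x-\zeta_\lambda)=-\infty$ and $\vph(x-\zeta_\lambda)=2\log|x_2|$. On the other hand, $u(x)=M\log|x_2|+O(1)$. So the type of $u$ at $\zeta_\lambda$ is at most $M/2<1$. This proves (iv).
\end{proof}

\begin{corollary}\label{cor:mod}
Let $n\ge2$. The following are equivalent:
\begin{enumerate}
\item[(i)] all the sets $S_c(u,\vph)$ are analytic for every family of maximal weights in dimension $n$ such that $e^\vph$ has, locally, modulus of continuity $O(\omega)$ in the parameter;
\item[(ii)] $\limsup_{s\to0}\log\omega(s)/\log s>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (ii), $\omega(s)\le s^\beta$ for some $\beta>0$ along a sequence $s\to0$. This gives (H), and Theorem~\ref{th:main} applies.

If (ii) fails and $n\ge3$, use Theorem~\ref{th:ex1}. For $n=2$, take $\psi$ and $u$ from its proof and consider the function $u(x_1,x_2,0)$ and the family $\max\{\psi(x_1,x_2,-y),2\log|x_2|\}$, $y\in\C$, with pole at $x=0$. As before, $S_1$ contains $K$. Testing on the line $x_1=yx_2$ shows that $S_1\subset[0,1]$.
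\end{proof}

\subsection{A weight in dimension two}

By Theorem~\ref{th:two}, a counterexample with translates in $\C^2$ must have infinite \L ojasiewicz exponent. It will be a limit of Green functions of the unit ball $\B\subset\C^2$ with pole at $0$, so we need a stability lemma. We use the following inequality for functions $v_1\le v_2$ in Cegrell's class $\mathcal F(\B)$ \cite[Section 3]{NP}:
\begin{equation}\label{eq:xing}
\int_\B(v_2-v_1)^2(dd^c|x|^2)^2\le2\int_\B(1-|x|^2)\big[(dd^cv_1)^2-(dd^cv_2)^2\big].
\end{equation}
This class contains all psh functions that are bounded near $\partial\B$ and have zero boundary values and finite Monge--Amp\`ere mass.

\begin{lemma}\label{lem:stab}
Let $\vph$ and $\vph_m$ be continuous psh functions on $\C^2$ whose germs at $0$ are maximal weights. Suppose that $e^{\vph_m}\to e^\vph$ uniformly on $\B$ and $\liminf\tau(\vph_m,0)\ge\tau(\vph,0)$. Then $G_{\vph_m}\to G_\vph$ locally uniformly on $\B\setminus\{0\}$.
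\end{lemma}

\begin{proof}
Write $G=G_\vph$ and $G_m=G_{\vph_m}$. Fix $\epsilon>0$ and a small $\eta>0$. Since $G=\vph+O(1)$ near $0$, there are $C$ and $\eta'\in(0,\eta)$ such that $\vph-C<(1+\epsilon)G$ for $|x|=\eta$ and $\vph-C>(1+\epsilon)G$ for $|x|=\eta'$. The same inequalities hold for $\vph_m$ if $m$ is large.

Define $v_m$ as $\vph_m-C$ for $|x|\le\eta'$, as $(1+\epsilon)G$ for $|x|\ge\eta$, and as the maximum of the two in between. Then $v_m$ is psh and negative, and so $v_m\le G_m$. In particular, $G_m\ge(1+\epsilon)G$ for $|x|\ge\eta$.

By Stokes' theorem, the total mass of $(dd^cv_m)^2$ is $(1+\epsilon)^2\tau(\vph,0)$. Hence (\ref{eq:xing}) gives
$$\int_{\eta<|x|<1}\big(G_m-(1+\epsilon)G\big)^2(dd^c|x|^2)^2\le2\big[(1+\epsilon)^2\tau(\vph,0)-\tau(\vph_m,0)\big].$$
As $\epsilon$ and $\eta$ are arbitrary, $G_m\to G$ in $L^2_{loc}(\B\setminus\{0\})$. Since $G$ is continuous, Hartogs' lemma provides the locally uniform upper bound. The lower bound has been obtained above.
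\end{proof}

\begin{theorem}\label{th:ex2}
There exist a continuous maximal weight $G$ at $0\in\C^2$ and a continuous function $u\in PSH(\C^2)$ such that $S_1(u,G)$ meets a complex line in an uncountable proper subset. In particular, $S_1(u,G)$ is not analytic.
\end{theorem}

\begin{proof}
Write $x=(z,w)$. We construct numbers $t_k$ and polynomials $R_k(z,w)$, monic of degree $d_k$ in $w$, starting from $R_0=w-z$. With $g_{k,x}(b)=d_k^{-1}\log|R_k(b-z,w)|$, put
$$\psi_k(x)=\langle g_{k,x}\rangle_k,\qquad u_k(x)=\langle g_{k,x}\rangle'_k,\qquad\vph_k=\max\{\psi_k,\log|z|\}.$$
Then $\vph_k=D^{-1}\log\max\{|P|,|z|^D\}$, where $D=N_kd_k$ and $P=\prod_{b\in F_k}R_k(b-z,w)$. Computing the multiplicity of the mapping $(P,z^D)$, we get
\begin{equation}\label{eq:tauk}
\tau(\vph_k,0)=\frac1{N_kd_k}\sum_{b\in F_k}\ord_{w=0}R_k(b,w).
\end{equation}
This number equals $1$ for $k=0$ and will stay positive. So the germ of $\vph_k$ at $0$ is a continuous maximal weight. Let $G_k$ be its Green function in $\B$; the other poles of $\vph_k$ are disregarded.

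{\it The inductive step.} Suppose $R_k$ and $t_1,\dots,t_k$ are given. Put $L=L_{k+1}$, and take an integer $m>L$ and a small $t=t_{k+1}>0$. For $b\in F_k$, let $T_b(z,w)$ be the Taylor polynomial of $R_k^m$ in $z$ at $b$, of degree at most $L-1$. Each of its coefficients is divisible by $R_k(b,w)^{m-L+1}$.

Define $H=R_k^m-T_b$ for $z$ near $b$. This is a polynomial in $w$ of degree less than $md_k$. Its coefficients are holomorphic near $F_k$ and vanish to order at least $L$ at each point of $F_k$.

Let $I_t(z,w)$ be the Lagrange polynomial in $z$ that interpolates $H$ at the points of $F_{k+1}=F_k+\{0,t,\dots,(L-1)t\}$. With $p_t(z)=\prod_{b'\in F_{k+1}}(z-b')$, Hermite's formula reads
$$I_t(z,w)=\frac1{2\pi i}\oint\frac{p_t(\xi)-p_t(z)}{\xi-z}\,\frac{H(\xi,w)}{p_t(\xi)}\,d\xi,$$
the integral being taken over fixed small circles around the points of $F_k$. As $t\to0$, we have $p_t\to p_0=\prod_{b\in F_k}(z-b)^L$, and $H/p_0$ is holomorphic. Hence $I_t\to0$.

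Set $R_{k+1}=R_k^m-I_t$, which is monic of degree $d_{k+1}=md_k$ in $w$. For $b\in F_k$ and $0\le j<L$ we have $R_{k+1}(b+jt,w)=T_b(b+jt,w)$. So (\ref{eq:tauk}) gives
\begin{equation}\label{eq:loss}
\tau(\vph_{k+1},0)\ge(1-L/m)\,\tau(\vph_k,0).
\end{equation}

{\it Choice of $m$ and $t$.} For fixed $m$ and $t\to0$, the three functions
\begin{equation}\label{eq:three}
|R_{k+1}|^{1/d_{k+1}},\qquad e^{\psi_{k+1}},\qquad e^{u_{k+1}/M_{k+1}}
\end{equation}
converge locally uniformly to the corresponding functions with index $k$. Choose $t=t(m)$ so small that the condition on $\delta_{k+1}$ holds and all three differences are less than $1/m$ for $|x|\le k+3$. By (\ref{eq:loss}) and Lemma~\ref{lem:stab}, $G_{k+1}\to G_k$ locally uniformly on $\B\setminus\{0\}$ as $m\to\infty$.

Take $0<\eta_k<2^{-k-1}$, smaller than the previous $\eta_j$, such that $G_k<-k$ for $|x|\le\eta_k$. Now fix $m>2^{k+2}$ so large that
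$$|G_{k+1}-G_k|<2^{-k}\quad\text{for }\eta_k\le|x|\le1-\eta_k.$$
This completes the construction.

{\it The limit.} The functions $G_k$ converge locally uniformly on $\B\setminus\{0\}$ to a continuous psh function $G$ with $(dd^cG)^2=0$. For $j\ge k$ we have $G_j\le2-k$ on the sphere $|x|=\eta_k$, and hence inside it. So $G(x)\to-\infty$ as $x\to0$, and $G$ is a continuous maximal weight.

The functions (\ref{eq:three}) converge locally uniformly on $\C^2$. In particular, $e^{u_k/M_k}\to e^{u/M}$ for a continuous psh function $u$. Since $u_0(1,0)=0$ and $\sum_{k\ge0}2^{-k-2}=1/2$, the value $u(1,0)$ is finite. Therefore $(1,0)\notin S_1(u,G)$.

Finally, there is $C>0$ such that $g_{k,x}(b)\le C$ for all $k$, $|x|\le2$ and $b\in[0,1]$. Then $\vph_k-C<0$ on $\B$, so $\vph_k-C\le G_k$. By (\ref{eq:folner}),
$$u_k(z+\lambda,w)\le\psi_k(z,w)+C\le G_k(z,w)+2C,\qquad(z,w)\in\B,\ \lambda\in K_k.$$
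Passing to the limit, we get $u(z+\lambda,w)\le G(z,w)+2C$ for all $\lambda\in K$. Hence $K\times\{0\}\subset S_1(u,G)$.
\end{proof}

\begin{remarks}
(1) The weight $G$ has zero Lelong number. Otherwise, Siu's theorem would force $u$ to have positive Lelong numbers on the whole line $w=0$. So $G$ is a counterexample to the zero mass conjecture, which was first disproved in \cite{LX}.

(2) The same pair shows that Demailly's analyticity theorem \cite{D87} fails without the H\"older condition even for translates of a continuous maximal weight. By the comparison theorem, the Lelong number of $u$ with respect to $G(\cdot-\zeta)$ is at least $\tau(G)>0$ for $\zeta\in K\times\{0\}$. It vanishes at $\zeta=(1,0)$, where $u$ is locally bounded.

(3) Unlike Theorem~\ref{th:ex1}, Theorem~\ref{th:ex2} does not prescribe the modulus of continuity. We do not know whether, for $n=2$, Corollary~\ref{cor:mod} remains true when only translates of a single weight are admitted.
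\end{remarks}

\end{document}
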